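\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\lea}{<^+}
\newcommand{\lel}{<^{\log}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}

\begin{document}

\title{\textbf{A Greedy Proof of the Extended Coding Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a one-page proof of Epstein's extended coding theorem. The proof
consists of a greedy choice of disjoint sets and two uses of the ordinary coding
theorem. It also proves the Epstein--Levin theorem, which is a special case.
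\end{abstract}

\section{Introduction}

In \citep{Epstein15}, the coding theorem was extended from single numbers to maps.
Let $f$ be a map between whole numbers with a finite domain. The sum of the terms
$\m(a)2^{-f(a)}$ was shown to be close to its largest term, unless the halting
sequence $\ch$ has much information $\I(f;\ch)=\K(f)-\K(f|\ch)$ about $f$, with
\begin{align*}
\min_{a\in\dom(f)}\K(a)+f(a)\;\lel\;-\log\sum_{a\in\dom(f)}\m(a)2^{-f(a)}+\I(f;\ch).
\end{align*}
When $f$ is zero on a finite set $D$, this is the theorem of \citep{EpsteinLevin11,Levin16},
\begin{align*}
\min_{a\in D}\K(a)\;\lel\;-\log\sum_{a\in D}\m(a)+\I(D;\ch).
\end{align*}
The earlier proofs of these inequalities that we know of have two halves. The first half
treats stochastic objects, meaning typical members of simple distributions, by
derandomizing a random choice of points. The second half shows that $\ch$ has much
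information about every other object.

In this paper, we prove the first inequality directly, with an explicit error term.
The proof has no stochasticity, randomness deficiency, random sampling, games,
left-total machines, prefixes of Chaitin's $\Omega$, or chain rule. The only theorem it
cites is the ordinary coding theorem.

\section{Related Work}

Prefix complexity and the coding theorem go back to \citep{Levin74} and
\citep{Chaitin75}, and a textbook account is \citep{LiVi08}. The inequality for sets is
proved in \citep{Levin16} with a left-total machine and a multiplicative potential that
guides the choice of points. The versions in \citep{Epstein19,Epstein22} keep the
potential and replace the left-total machine by prefixes of $\Omega$. The half concerning
stochastic sets is proved in \citep{MuchnikShVy12} by a randomized strategy in a game,
followed by an appeal to determinacy. The proof for maps in \citep{Epstein15} samples
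random lists relative to a prefix of a ``border'' sequence, and then removes this prefix
from the condition. These works also give bounds in terms of stochasticity, which we
neither use nor reprove. A proof that avoids stochasticity is asked for, in the related
setting of games, in \citep{Epstein24}.

Several ideas below are inherited. The alternative that an object either is hit by one of
a few chosen points or lies in a family of small measure is common to all of these
proofs, and is most explicit in \citep{MuchnikShVy12}. Online covering is used to bound
complexities in \citep{VereshchaginVi10}; see also \citep{VereshchaginSh17}. Compressing,
with the help of $\ch$, what remains at the end of an enumeration is the idea of
Proposition 1 of \citep{Levin16}. Obtaining a cover from a maximal disjoint family is a
classical device, familiar from matchings and vertex covers.

The new step is to apply this device to $\m$ itself, viewed as a weight on maps. The
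maps that are left over need not be enumerable, since $\ch$ recognizes them. Their weight
need only be inversely proportional to the number of chosen points, since $\I(f;\ch)$
enters the bound with coefficient one. This is weak enough for a greedy choice to
achieve it.

\section{Conventions}

We write $\W=\{0,1,2,\dots\}$, and logarithms are binary. Finite objects are identified
with their codes as binary strings. An \emph{elementary map} is a function from a nonempty
finite subset of $\W$ to $\W$. The bracket $[A]$ is $1$ if the statement $A$ holds and $0$
otherwise. The notation $u\lea v$ means $u<v+O(1)$, and $u\lel v$ means
$u<v+O(\log(\max\{v,0\}+2))$. The constants depend only on the universal machine and the
coding of finite objects.

\subsection{Algorithms}

Fix a universal prefix-free machine $U$ with an auxiliary tape. The halting sequence $\ch$
is the characteristic sequence of its domain. As usual, every enumerable set is decidable
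from $\ch$.\footnote{This holds for any optimal $U$, including the left-total one of
\citep{Epstein15}. If $i$ enters a given enumerable set at step $\sigma$, then
$\K(\sigma)\le 2\log(i+1)+O(1)$. With $\ch$ one can list the outputs of all programs up to
this length, and so bound $\sigma$.} A real function is \emph{lower semicomputable} if the
pairs $(x,q)$, with $q$ a rational below its value at $x$, can be enumerated. A
\emph{semimeasure} is a nonnegative function on finite objects whose values sum to at most
$1$.

\subsection{Complexity}

The length of a shortest $U$-program for $x$, with $\alpha$ on the auxiliary tape, is
$\K(x|\alpha)$. An empty $\alpha$ is omitted. The algorithmic probability
$\m(x)=\sum_{U(p)=x}2^{-\|p\|}$, where $\|p\|$ is the length of $p$, is a lower
semicomputable semimeasure with $\m(x)\ge 2^{-\K(x)}$. For a set $B$, we put
$\m(B)=\sum_{x\in B}\m(x)$. We define $\I(x;\ch)=\K(x)-\K(x|\ch)$. A machine can ignore its
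auxiliary tape, so $0\lea\I(x;\ch)$.

Let $\alpha$ be empty or $\ch$. The coding theorem \citep[Theorem 4.3.3]{LiVi08}, relative
to $\alpha$, states that if a semimeasure $P$ is lower semicomputable from $\alpha$, then
$\K(x|\alpha)\le-\log P(x)+c_P$ for a constant $c_P$ and all $x$. Applying it to
$P=\sum_k P_k/(2(k+1)^2)$ gives the form that we use.

\begin{proposition}
\label{prp:coding}
Let $\alpha$ be empty or $\ch$, and fix semimeasures $P_0,P_1,\dots$ that are lower
semicomputable from $\alpha$, uniformly in the index. There is a constant $c$ such that
for all $x$ and $k$,
$$\K(x|\alpha)\le-\log P_k(x)+2\log(k+1)+c.$$
\end{proposition}

\section{Extended Coding Theorem}

For an elementary map $g$, let
$$M(g)=\sum_{a\in\dom(g)}\m(a)2^{-g(a)}.$$
The function $M$ is lower semicomputable and takes values in $(0,1]$. Our goal is the
following statement, which is Theorem 1 of \citep{Epstein15}.

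\medskip
\noindent\textbf{Theorem.} \textit{Every elementary map $f$ satisfies
$\min_{a\in\dom(f)}\K(a)+f(a)\lel-\log M(f)+\I(f;\ch)$.}

\medskip
\noindent\textit{Proof Sketch.} Fix $k$. Whenever we find maps of total weight above
$2^{n-k}$ that all send $a$ to $n$, and none of them has been used, we use up their weight
to give $a$ a description of about $k-n$ bits. A used map thus has $\K(a)+f(a)$ at most
about $k$, for some $a$. The maps that are never used have little weight, so $\ch$ can
compress them. If $k$ is somewhat larger than $-\log M(f)+\I(f;\ch)$, then $f$ cannot be
compressed that much, so it is used.

\begin{lemma}
\label{lem:greedy}
There are sets $C_0,C_1,\dots$ of elementary maps, enumerable uniformly in the index, such
that for all $k$,
\begin{enumerate}
\item every $f\in C_k$ has $\min_{a\in\dom(f)}\K(a)+f(a)\lea k+2\log(k+1)$,
\item $\sum_{g\notin C_k}\m(g)M(g)\le(k+2)2^{-k}$, where $g$ ranges over elementary maps.
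\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$. A \emph{bundle} is a triple $(a,n,B)$, where $a,n\in\W$ and $B$ is a finite set of
elementary maps, with
$$g(a)=n\ \text{ for all } g\in B,\qquad\text{and}\qquad \m(B)>2^{n-k}.$$
Since $\m$ is lower semicomputable, the bundles can be enumerated, uniformly in $k$. As
each bundle appears, \emph{accept} it if its set $B$ is disjoint from the sets of all
bundles accepted before. Let $C_k$ be the union of the accepted sets.

(1) Let $P_k(a)$ be the sum of $2^{n-k}$ over the accepted bundles $(a,n,B)$ whose first
entry is $a$. It is lower semicomputable, uniformly in $k$. The accepted sets are disjoint,
so $\sum_aP_k(a)\le\m(C_k)\le1$. If $f\in C_k$, then $f\in B$ for an accepted bundle
$(a,n,B)$, and so $P_k(a)\ge2^{f(a)-k}$. Proposition~\ref{prp:coding} gives
$\K(a)+f(a)\lea k+2\log(k+1)$.

(2) Let $w(a,n)=\m(\{g\notin C_k: g(a)=n\})$. We have $w(a,n)\le2^{n-k}$. Otherwise
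finitely many of these maps would form a bundle disjoint from $C_k$, and this bundle would
have been accepted when it appeared. Also $w(a,n)\le1$. Exchanging the order of summation
and using $\sum_a\m(a)\le1$,
\begin{equation*}
\sum_{g\notin C_k}\m(g)M(g)=\sum_{a}\m(a)\sum_{n\ge0}2^{-n}w(a,n)
\le\sum_{n\ge0}\min\{2^{-k},2^{-n}\}=(k+2)2^{-k}.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}
\label{thr:main}
For an elementary map $f$, let $t=\max\{0,\,-\log M(f)+\I(f;\ch)\}$. Then
$$\min_{a\in\dom(f)}\K(a)+f(a)\lea t+5\log(t+1).$$
In particular,
$\min_{a\in\dom(f)}\K(a)+f(a)\lel-\log\sum_{a\in\dom(f)}\m(a)2^{-f(a)}+\I(f;\ch)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:greedy}(2), each function
$$Q_k(g)=[g\notin C_k]\,\m(g)M(g)\,\frac{2^k}{k+2}$$
is a semimeasure on elementary maps. Membership in $C_k$ is decidable from $\ch$, so $Q_k$
is lower semicomputable from $\ch$, uniformly in $k$. If $f\notin C_k$, then
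Proposition~\ref{prp:coding} and $\m(f)\ge2^{-\K(f)}$ give
$$\K(f|\ch)\lea\K(f)-\log M(f)-k+3\log(k+1).$$
So there is a constant $c$, independent of $f$ and $k$, such that
\begin{align}
\label{eq:unused}
f\notin C_k\quad\Longrightarrow\quad k-3\log(k+1)\le t+c.
\end{align}
Fix a constant $d\in\W$ with $d-3\log(d+6)>c$, and take $k=\ceil{t+3\log(t+1)}+d$. Since
$3\log(t+1)\le5t$, we have $k+1\le(d+6)(t+1)$, and therefore
$$k-3\log(k+1)\ge t+d-3\log(d+6)>t+c.$$
By (\ref{eq:unused}), $f\in C_k$. Lemma~\ref{lem:greedy}(1) now gives
$$\min_{a\in\dom(f)}\K(a)+f(a)\lea k+2\log(k+1)\lea t+5\log(t+1).$$
The last claim follows because $t\lea-\log M(f)+\I(f;\ch)$, as $M(f)\le1$ and
$0\lea\I(f;\ch)$.
\end{proof}

The proof is unchanged if $\K$, $\m$ and $\I$ are all conditioned on a finite string $y$.
The sets $C_k$ are then enumerable uniformly in $k$ and $y$, so $\ch$ still decides them,
and the constants do not depend on $y$. This is the form used in \citep{Epstein15} to
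compare the Vit\'anyi and G\'acs complexities of quantum states, with $y$ the number of
qubits.

\end{document}
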